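\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Tt}{\widetilde{T}}
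\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Stability on moduli spaces of sheaves on surfaces]
{Stability of Tautological and Tangent Sheaves on Moduli Spaces of Sheaves on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

This paper proves slope stability for the natural sheaves on moduli spaces of sheaves of any rank on a surface, when the second Chern class is large.

Let $S$ be a smooth complex projective surface with an ample divisor $H$. Fix $r\ge 2$ and a line bundle $\Lambda$, and let $\Mb_n$ be the moduli space of Gieseker semistable sheaves of rank $r$, determinant $\Lambda$ and $c_2=n$. Write $\Ec$ for the (possibly twisted) universal sheaf over the stable locus, and $p$ for the projection along $S$. The moduli space carries its tangent sheaf and the restrictions $\Ec_x$ of $\Ec$ to points $x\in S$. A vector bundle $V$ on $S$ also gives a \textit{tautological sheaf}
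\[
V^{[n]}:=\big(R^1p_*(\Ec\otimes V)\big)^{\vee\vee},
\]
whose fiber at a general $E$ is $H^1(S,E\otimes V)$. In rank one the moduli space is the Hilbert scheme $S^{[n]}$, and this is the usual tautological bundle whenever $H^0(V)=H^1(V)=0$.

For moduli of bundles on a curve, stability of the corresponding sheaves has a long history. The Poincar\'e bundle is treated in \cite{BBN} and the Picard bundle in \cite{BBGN}. Hwang \cite{Hwang} proved stability of the tangent bundle in rank two, and Wang and Wen \cite{WW} recently proved it in higher rank. For surfaces, Stapleton \cite{Stapleton} settled the case of rank one: the tautological bundle on $S^{[n]}$ of a stable bundle $V\not\cong\Oc_S$ is stable. In higher rank the results we know of concern K3 and abelian surfaces. They treat moduli spaces which are again surfaces \cite{BBH,YoshFM}, or which are isomorphic to Hilbert schemes or generalized Kummer varieties \cite{RZ1,RZ2}. Stapleton's method passes to the cartesian power $S^n$, and no such cover is available in higher rank.

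We measure slopes with a curve class, as in \cite{GKP}. In rank one, Stapleton's slope is the degree on the curve obtained by fixing $n-1$ points and moving the last one along a curve of class $H$. In higher rank we fix a bundle $E$ with $c_2=n-1$ and move the point at which we take an elementary modification of $E$. This gives a movable curve class $\gamma_n$ on $\Mb_n$, which we call the \textit{Hecke class} (Definition~\ref{def}). Our first result extends Stapleton's theorem to every rank.

\begin{theoremalpha}\label{A}
Let $V$ be a vector bundle on $S$ which is slope stable with respect to $H$. For $n\gg0$ the tautological sheaf $V^{[n]}$ is slope stable with respect to $\gamma_n$.
\end{theoremalpha}

\noindent There is no hypothesis on $S$, and the trivial bundle is no longer an exception. The second result concerns the universal sheaf and all of its Schur functors.

\begin{theoremalpha}\label{B}
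For $n\gg0$, every $x\in S$, and every irreducible representation $\Gamma$ of $\mathrm{GL}_r$, the sheaf $\Gamma(\Ec_x)$ is slope stable with respect to $\gamma_n$.
\end{theoremalpha}

The third result is a surface analogue of the theorems of Hwang and Wang--Wen.

\begin{theoremalpha}\label{C}
If $S$ is of general type, then for $n\gg0$ the tangent sheaf of $\Mb_n$ is slope stable with respect to $\gamma_n$.
\end{theoremalpha}

\noindent We do not assume that $S$ is minimal or that $T_S$ is semistable. The statement is false in rank one. Indeed, the tangent bundle of $S^{[n]}$ agrees away from the boundary with the tautological bundle of $T_S$ \cite{Stapleton}, so it is unstable whenever $T_S$ is.

The counterpart in higher rank of the Chow divisor on $S^{[n]}$ is the big and semiample Donaldson divisor $H_n$, which defines the map to the Uhlenbeck compactification \cite{Li1}, \cite[\S8.2]{HL}. In two basic cases the known description of the Picard group identifies $\gamma_n$ with a multiple of $H_n^{d-1}$, where $d=\dim\Mb_n$.

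\begin{corollaryalpha}\label{D}
Suppose that either
\begin{enumerate}
\item $S$ is a K3 surface, the Mukai vector is primitive and $H$ is generic, or
\item $r=2$ and $S$ is a regular surface of Picard number one.
\end{enumerate}
Then the sheaves in Theorems~\ref{A}, \ref{B} and \ref{C} are slope stable with respect to $H_n$, and with respect to $H_n+tA$ for any ample $A$ and $0<t\ll1$.
\end{corollaryalpha}

\noindent For example, the rank two moduli spaces on a very general surface of degree at least $5$ in $\pp^3$ have stable tangent sheaf for suitable ample polarizations once $n$ is large. Outside these two cases we prove stability only for the curve class $\gamma_n$, and we make no claim about $H_n$. Our bounds on $n$ are not explicit.

The proofs take place on the boundary of the moduli space. Passing from $n$ to $n-1$ through the boundary is an idea from the work of Gieseker--Li \cite{GL} and O'Grady \cite{OG}. Testing stability on families of Hecke modifications \cite{NR} is the standard method over curves. We blow up the boundary and obtain a divisor fibered in flag bundles $\Phi_E\to S$. The main point is that, for very general $E$, an effective divisor of bounded degree on $\Phi_E$ must come from $S$. This leaves few possibilities for the restriction of a destabilizing subsheaf. It also lets us descend such a subsheaf from $\Mb_n$ to $\Mb_{n-1}$ without lowering its degree. Repeated descent takes the place of the symmetric group in Stapleton's argument.

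Section~\ref{S1} describes the boundary and defines the Hecke class. Section~\ref{S2} studies the flag bundles $\Phi_E$. In Section~\ref{S3} we prove Theorem~\ref{B} and set up the descent. Theorems~\ref{A} and \ref{C} are proved in Sections~\ref{S4} and \ref{S5}, and Corollary~\ref{D} in Section~\ref{S6}.

We write $K=K_S$, $\kappa=K\cdot H$ and $\mu_0=\Lambda\cdot H/r$, and $\mu$ denotes the $H$-slope on $S$. Projective bundles parametrize quotients, and obvious pullbacks are often omitted. Let $M_n\subset \Mb_n$ be the smooth open set of slope stable sheaves with $\Ext^2(E,E)_0=0$, and let $U_n\subset M_n$ be the set of locally free ones. We use the following theorem of Gieseker--Li and O'Grady \cite{GL,OG}, \cite[Chapter 9]{HL}. For $n\gg0$ the space $\Mb_n$ is irreducible and normal, its stable locus is a local complete intersection, and $U_n\neq\emptyset$. Moreover the codimension of $\Mb_n\setminus M_n$ tends to infinity with $n$. All second Chern classes below lie in this range.

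When there is no universal sheaf we replace $M_n$ by the moduli stack, a $\mathbb{G}_m$-gerbe over it, without changing notation. A torsion-free sheaf $W$ is \textit{stable} with respect to a degree function if
\[
\frac{\deg F}{\rk F}<\frac{\deg W}{\rk W}
\]
for all subsheaves $F$ of intermediate rank. For saturated $F$ this says that the untwisted sheaf $\sHom(W/F,F)$ has negative degree, so the notion makes sense on $\Mb_n$ itself.

\section{The Boundary and the Hecke Class}\label{S1}

We begin with the local form of the universal sheaf along the boundary. We then define the Hecke class and establish two of its symmetries.

\begin{lemma}\label{local}
Let $E\in U_{n-m}$, let $x_1,\dots,x_m\in S$ be distinct, and let $h_i\subset E_{x_i}$ be hyperplanes with quotients $\ell_i$. Then $E'=\ker(E\to\bigoplus\ell_i)$ lies in $M_n$, and the natural map
\begin{equation}\label{KS}
T_{E'}M_n\longrightarrow\bigoplus_i\sExt^1(E',E')_{x_i}
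=\bigoplus_i (E'/\mm_{x_i}E')\otimes\ell_i^{-1}\otimes K_{x_i}^{-1}
\end{equation}
is surjective. Analytically near $(E',x_i)$ we have
\[
\Ec\cong\coker\big(\Oc\xrightarrow{(z_1,z_2,s_{i,1},\dots,s_{i,r-1})}\Oc^{r+1}\big).
\]
Here $z_1,z_2$ restrict to local coordinates on $S$, and the $m(r-1)$ functions $s_{i,j}$ are part of a coordinate system on $M_n$. The $i$th component of \eqref{KS} is the derivative of this vector along $M_n$.
\end{lemma}

\begin{proof}
The sheaf $E'$ is slope stable, and $\Hom(E',E'\otimes K)_0\subset\Hom(E,E\otimes K)_0=0$. So $E'\in M_n$ by Serre duality. The cokernel of \eqref{KS} embeds in $H^2(\sEnd_0E')=H^2(\sEnd_0E)=0$.

Near $x_i$ we have $E'\cong\mm_{x_i}\oplus\Oc^{r-1}$, which is the cokernel of $(z_1,z_2,0,\dots,0)$. Hence $\sExt^1(E',E')=E'\otimes\sExt^1(E',\Oc)$, and $\sExt^1(E',\Oc)=\sExt^2(\ell_i,\Oc)=\ell_i^{-1}\otimes K_{x_i}^{-1}$. This gives the equality in \eqref{KS}. By flatness the presentation extends to $\Ec$, and its derivative along $M_n$ is the local Kodaira--Spencer map. The first two entries cut out a section of $M_n\times S\to M_n$. After subtracting multiples of them, the other entries become functions on $M_n$. Their differentials are independent because \eqref{KS} is surjective.
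\end{proof}

Take $m=1$, and let $B\to U_{n-1}\times S$ be the projectivization of the universal bundle. Elementary modification defines a map $B\to M_n$. Along the locus $s_1=\dots=s_{r-1}=0$, taking double duals gives a local inverse. So $B$ is a smooth closed subvariety of the open set $U_n\cup B\subset M_n$. The kernel of \eqref{KS} is the relative tangent space $T_{B/S}$. From the sequence
\begin{equation}\label{fiber}
0\to\ell\otimes\Omega_{S,x}\to E'/\mm_xE'\to h\to0
\end{equation}
we see that the normal bundle of $B$ is $h\otimes\ell^{-1}\otimes K^{-1}$.

Let $\Mt_n$ be the blowup of $U_n\cup B$ along $B$, and let $D$ be the exceptional divisor. (If $r=2$ then $D=B$.) The fiber of $D\to U_{n-1}$ over $E$ is the flag bundle
\[
\pi:\Phi_E=\{(x,\ a\subset h\subset E_x) : \dim a=1,\ \dim h=r-1\}\longrightarrow S.
\]
We also write $a$, $h$ and $\ell=E/h$ for the universal bundles on $D$. Then
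\[
\Oc(D)|_D=a\otimes\ell^{-1}\otimes K^{-1}.
\]
The pullback of $\Ec$ to $\Mt_n\times S$ is locally free away from the graph of $D\to S$. Near that graph it has the form
\begin{equation}\label{model}
G\oplus\Oc^{r-2},\qquad G=\langle g_1,g_2,g_3\rangle/(z_1g_1+z_2g_2+sg_3),
\end{equation}
where $s$ is a local equation of $D$. On $s=0$ we can write $g_1=z_2v$ and $g_2=-z_1v$. Then $v$, $g_3$ and a basis of $\Oc^{r-2}$ form a frame of $E$, which we call the \textit{adapted frame}. At the singular point, $g_3$ spans $a$, and the vectors other than $v$ span $h$.

\begin{definition}\label{def}
Define $\deg:\Pic(\Phi_E)\to\frac1{2r}\zz$ by
\[
\deg\pi^*L=L\cdot H,\qquad \deg\ell=\mu_0-\frac\kappa2,\qquad\deg a=\mu_0+\frac\kappa2.
\]
The degree of a line bundle on $\Mt_n$ or $M_n$ is the degree of its pullback to $\Phi_E$. The \textit{Hecke class} $\gamma_n$ is the curve class with these intersection numbers.
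\end{definition}

\noindent For $r=2$ the definition respects the relation $a\otimes\ell=\Lambda$. It does not depend on $E$, because $U_{n-1}$ is connected. Concretely, $\gamma_n$ is a rational combination of two curves in $\pp(E)\subset M_n$: a section over a curve in $|bH|$, and a line in a fiber. Since $\deg\Oc(D)=0$, the degree descends to $\Pic(U_n)$. So we may test the stability of a sheaf on $U_n$ using any extension of it to $\Mt_n$.

Let $M_n'$ and $U_n'$ be the moduli spaces with determinant $\Lambda^{-1}$. Dualizing identifies $U_n$ with $U_n'$. It also identifies $\Phi_E$ with $\Phi_{E^\vee}$, where the pair $(\ell,a)$ for $E^\vee$ is $(a^{-1},\ell^{-1})$. The two degree functions on $\Phi_E$ agree.

\begin{lemma}\label{dual}
The sheaf $\Ec^\vee$ on $\Mt_n\times S$ is flat over $\Mt_n$, and over $D$ it is the family of modifications $\ker(E^\vee\to a^{-1})$. The sheaf $\sExt^1(\Ec,\Oc)$ is a line bundle on the graph of $D\to S$. The isomorphism $U_n\cong U_n'$ preserves degrees.
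\end{lemma}

\begin{proof}
In \eqref{model} the Koszul complex gives $G^\vee\cong G$ and $\sExt^1(G,\Oc)=\Oc/(z_1,z_2,s)$. The generators $(z_2,-z_1,0)$, $(s,0,-z_1)$, $(0,s,-z_2)$ of $G^\vee$ restrict on $s=0$ to $v^*$, $-z_1g_3^*$, $-z_2g_3^*$. This proves the first two assertions. So $\Ec^\vee$ defines a morphism $\Mt_n\to M_n'$ which extends the isomorphism $U_n\cong U_n'$. On $\Phi_E=\Phi_{E^\vee}$ it is the map used to define degrees on $M_n'$.
\end{proof}

The second symmetry comes from modifying at two points. Let $D_x\subset D$ be the fiber over $x\in S$. It is a flag bundle over $U_{n-1}$.

\begin{lemma}\label{twopoint}
Let $\lambda$ be a line bundle on $\Mt_n$, and write $\lambda|_{D_x}=\lambda'\otimes\ell^i\otimes a^j$ with $\lambda'\in\Pic(U_{n-1})$. Then $\deg\lambda'=\deg\lambda$.
\end{lemma}

\begin{proof}
For $r=2$ the bundle $\lambda'$ is only defined up to powers of $\det\Ec_x$, but this has degree zero. The claim is clear for $\Oc(D)$, so assume that $\lambda$ comes from $M_n$.

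Let $M_{n-1}^x\subset M_{n-1}$ be the open set of sheaves which are locally free at $x$. Modification at $x$ maps the projective bundle $\pp(\Ec_x)$ over $M_{n-1}^x$ to $M_n$. The pullback of $\lambda$ is $\lambda'\otimes\ell^i$, with $\lambda'$ now defined on all of $M_{n-1}^x$.

Take $E\in U_{n-2}$, a quotient $E_x\to\cc$, and a smooth curve $Y\in|bH|$ which avoids $x$. Degrees can be computed on $\pp(E|_Y)$. Consider the family over $\pp(E|_Y)$ obtained by modifying $E$ both at $x$ and at the moving point. If we modify first at the moving point, we see that $\lambda$ has degree $\deg\lambda'$ on this family. If we modify first at $x$, it is the family of modifications along $Y$ of one sheaf in $M_{n-1}$. That sheaf deforms to a bundle through sheaves which are locally free along $Y$. So the degree is also $\deg\lambda$.
\end{proof}

\section{Flag Bundles of General Vector Bundles}\label{S2}

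This section shows that subsheaves of bounded degree on $\Phi_E$ are very constrained when $E$ is general. We prove this by degenerating $E$ to a sheaf with many singular points, and the first step is local.

Let $\Gamma$ be a representation of $\mathrm{GL}_r$. An adapted frame grades $\Gamma(E)$ by \textit{weight}: we give $v$ weight $1$, $g_3$ weight $-1$, and the other vectors weight $0$. If $\Gamma$ is irreducible with highest weight $(\lambda_1\ge\dots\ge\lambda_r)$, we put $|\Gamma|=\lambda_1-\lambda_r$.

\begin{lemma}\label{weight}
Consider the sheaf \eqref{model} on a ball with coordinates $z_1,z_2,t$, where $s=t^f$ and $f\ge1$. Let $\sigma$ be a section of $\Gamma(G\oplus\Oc^{r-2})$ on the punctured ball. Then for $w>0$ the weight $w$ component of $\sigma|_{t=0}$ vanishes to order at least $w$ at the origin.
\end{lemma}

\begin{proof}
As $\det G$ is trivial, $\Gamma(G\oplus\Oc^{r-2})$ is a direct sum of bundles $\Sym^qG$. On the punctured ball we have
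\[
0\to\Sym^{q-1}\Oc^3\to\Sym^q\Oc^3\to\Sym^qG\to0,
\]
and $H^1(\Oc)=0$ since the dimension is three. So a section of $\Sym^qG$ is a polynomial in $g_1,g_2,g_3$ with holomorphic coefficients. On $t=0$ the coefficient of $v^kg_3^{q-k}$ therefore vanishes to order at least $k$. The weight of this monomial is $2k-q\le k$.
\end{proof}

\begin{proposition}\label{general}
For every $C>0$ there is a constant $c_0$, independent of $n$, such that the following hold for $n\gg0$ and very general $E\in U_n$.
\begin{enumerate}
\item If $\Gamma$ is irreducible, $|\Gamma|>0$, and $P$ is a line bundle with $H^0(\Gamma(E)\otimes P)\ne0$, then $\mu(\Gamma(E)\otimes P)\ge C|\Gamma|$.
\item If $P$ is a line bundle with $P\cdot H\le C$, then $H^0(\pp(E),T_{\pp(E)}\otimes P)=0$.
\item If $Z\subset S$ is an effective divisor with $Z\cdot H\le C$, then $h^0(\sEnd_0E\otimes\Oc_Z(Z))\le c_0$.
\end{enumerate}
\end{proposition}

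\begin{proof}
Fix $E_0\in U_{n_0}$, and let $\Psi\to S$ be its bundle of complete flags. Put $e=\dim\Psi$. Choose a very ample class $A=b_1\xi+b_2H$ on $\Psi$, where $\xi$ is the relative anticanonical class and $b_1,b_2>0$. The pushforward of $\xi^{e-1}$ to $S$ is a universal multiple of $c_1(E_0)$ which is unchanged by twisting $E_0$, so it vanishes. Hence $A^{e-1}$ pushes forward to $\alpha H$ with $\alpha>0$. Let $L_\Gamma$ be the line bundle on $\Psi$ with direct image $\Gamma(E_0)$. Its class is linear in the highest weight, so there is a constant $\beta$ with
\begin{equation}\label{upper}
(L_\Gamma\otimes P)\cdot A^{e-1}\le\alpha\,\mu(\Gamma(E_0)\otimes P)+\beta|\Gamma|
\end{equation}
for all $\Gamma$ and $P$.

\smallskip\noindent\textit{Choice of points.}
Let $q$ be a large integer, and suppose $m=n-n_0\ge q^e$. We claim there are points $p_1,\dots,p_m\in\Psi$, over distinct points $x_i\in S$, such that every effective divisor $Z\subset\Psi$ satisfies
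\begin{equation}\label{lower}
Z\cdot A^{e-1}\ge q\,\min_i\operatorname{mult}_{p_i}Z.
\end{equation}
Take a finite map $\phi:\Psi\to\pp^e$ with $\phi^*\Oc(1)=A$, and take a general projective translate of the grid $\{1,\dots,q\}^e$. Choose one preimage of each grid point, and choose the remaining $p_i$ generally. By generality $\phi$ is \'etale at these points and they lie over distinct points of $S$. The multiplicities of a degree $\delta$ hypersurface at the grid points add up to at most $\delta q^{e-1}$, by the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. Applying this to $\phi_*Z$ gives \eqref{lower}.

\smallskip\noindent\textit{The degeneration.}
Let $a_i\subset h_i$ be the line and the hyperplane in the flag $p_i$, and let $E'\subset E_0$ be the modification given by the $h_i$. By Lemma~\ref{local} there is a smooth pointed curve $(T,0)\to(M_n,E')$ whose $i$th normal direction is $a_i$ for every $i$. Near $(0,x_i)$ the family has the form \eqref{model} with $s=t$. After a finite base change it has this form with $s=t^f$.

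Fix $\Gamma$ and a component of $\Pic(S)$. The set of $E\in U_n$ for which a section as in (1) or (2) exists, for some $P$ in this component, is closed. There are countably many such sets, so it is enough to show that those which violate the proposition are proper. Suppose one of them is all of $U_n$. After a finite base change we obtain a line bundle $P$ on $T\times S$ and a nonzero section $\sigma$ over $(T\setminus0)\times S$. Multiplying by a power of $t$, we may assume that $\sigma$ extends over the complement of the points $(0,x_i)$ and has nonzero restriction $\sigma_0$ to $t=0$. Then $\sigma_0$ extends to a section of the corresponding bundle for $E_0$.

\smallskip\noindent\textit{Proof of (1).}
Trivialize $\Psi$ near $x_i$ by the adapted frame. The one-parameter subgroup which defines the weights fixes $p_i$. It acts with weight $|\Gamma|$ on the fiber of $L_\Gamma$, and with weights in $\{0,-1,-2\}$ on the cotangent space of the flag variety. So a vector of weight $w$ in $\Gamma$, viewed as a section of $L_\Gamma$, vanishes at $p_i$ to order at least $(|\Gamma|-w)/2$. By Lemma~\ref{weight}, the divisor of $\sigma_0$ on $\Psi$ has multiplicity at least
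\[
\min_w\Big(\max(w,0)+\frac{|\Gamma|-w}2\Big)\ge\frac{|\Gamma|}2
\]
at each $p_i$. Now \eqref{upper} and \eqref{lower} give $\alpha\,\mu(\Gamma(E)\otimes P)\ge(q/2-\beta)|\Gamma|$. This proves (1) when $q$ is large.

\smallskip\noindent\textit{Proof of (2).}
Trivialize $P$ and $\det\Ec$ near $(0,x_i)$. On a punctured neighborhood, $\sigma$ lifts uniquely to an $\Oc_T$-linear first order operator on $\Ec$ with scalar symbol which kills the generator of $\det\Ec$. Since $\Ec$ is reflexive, the operator extends over the puncture, and so it acts on $E'=\Ec/t\Ec$. The local sections of $E'$, viewed as sections of $\Oc_{\pp(E_0)}(1)$, generate the ideal of the point $(x_i,\ell_i)$. Hence the vector field $\sigma_0$ vanishes at that point.

Embed the pullback of $T_{\pp(E_0)}$ to $\Psi$ in a sum of copies of $\Oc(bA)$, with $b$ fixed. A nonzero component of $\sigma_0$ gives a divisor of class $bA+P$ through every $p_i$. So $q\le bA^e+\alpha C$ by \eqref{lower}, which is false for large $q$.

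\smallskip\noindent\textit{Proof of (3).}
The divisors $Z$ in question form a projective family, say of dimension $b$. This time let $E'\subset E_0$ be a modification at $m$ general points, so that no $Z$ contains more than $b$ of them. The space $\Hom(E',E'\otimes\Oc_Z(Z))$ depends only on $Z$ and on the modifications lying on $Z$. These data form a bounded family which does not depend on $m$, so the dimension is at most a constant $c_0$. The sheaves $E\otimes\Oc_Z(Z)$ form a flat family because $E$ is torsion-free. By semicontinuity and the properness of the family of divisors, the same bound holds for all $E$ near $E'$.
\end{proof}

Let $R=T_{\Phi_E/S}$. It has rank $2r-3$ and fits in the sequence
\begin{equation}\label{contact}
0\to R_0\to R\to\ell\otimes a^{-1}\to0,\qquad R_0=\sHom(a,h/a)\oplus\sHom(h/a,\ell).
\end{equation}
The two summands of $R_0$ have slope $-\kappa/2$, or vanish if $r=2$. We have $\deg R=-(r-1)\kappa$.

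\begin{corollary}\label{rigid}
Fix $C>0$ and a vector bundle $V$ on $S$. For $n\gg0$ and very general $E\in U_n$ the following hold on $\Phi_E$.
\begin{enumerate}
\item An effective divisor of degree at most $C$ is pulled back from $S$. In particular every nonzero effective divisor has positive degree.
\item A saturated subsheaf of degree at least $-C$ in $\pi^*V$, or in a trivial bundle of any rank, is pulled back from $S$.
\item A saturated subsheaf of $R$ of degree at least $-C$ is $0$, $R_0$, $R$, or one of the two summands of $R_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C'>0$ be any constant. We claim that for $n\gg0$ and $\deg L\le C'$, every section of $L\otimes\bigwedge^kR$ is $\mathrm{SL}_r$-invariant on the fibers of $\pi$. Write $L=\ell^i\otimes a^{-j}\otimes\pi^*P$. The direct image of $L\otimes\bigwedge^kR$ is a sum of bundles $\Gamma(E)\otimes P$. By Borel--Weil, the highest weight of each $\Gamma$ differs from $(i,0,\dots,0,-j)$ by a sum of $k$ roots. So $i+j$ differs from $|\Gamma|$ by at most $4r$, and
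\[
\mu(\Gamma(E)\otimes P)=\deg L+(i+j)\frac\kappa2\le C'+(|\Gamma|+4r)\frac{|\kappa|}2.
\]
For $|\Gamma|\ge1$ this is at most a fixed multiple of $|\Gamma|$. By Proposition~\ref{general}(1), only the summands with $|\Gamma|=0$ have sections. This proves the claim.

The case $k=0$ gives (1). For (2), embed the exterior powers of $V$ in sums of copies of $\Oc(bH)$, with $b=0$ if $V$ is trivial. The Pl\"ucker coordinates of the subsheaf are then sections of a line bundle of degree at most $C+bH^2$, so they are constant along the fibers. For (3), the claim applied to the Pl\"ucker section shows that the subsheaf is a homogeneous subbundle on a general fiber. The three pieces in \eqref{contact} are distinct irreducible representations of the Levi subgroup, and the last one generates the tangent space under the parabolic subgroup. This gives the list.
\end{proof}

By (1) and $\deg\Oc(D)=0$, every effective divisor on $M_n$ has nonnegative degree, so $\gamma_n$ is movable. Taking $C$ large in (2) shows that any subsheaf of $\pi^*V$ has degree at most that of some subsheaf of $V$ of the same rank. In particular $\pi^*V$ is stable if $V$ is. We record one more consequence of (1).

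\begin{lemma}\label{nonsplit}
Let $E$ be as in Corollary~\ref{rigid}, and let $0\to Q\to W\to\Oc^N\to0$ be an extension of vector bundles on $\Phi_E$ whose connecting map $\cc^N\to H^1(Q)$ is injective. Then every nonzero $G\subset W$ with $G\cap Q=0$ has negative degree.
\end{lemma}

\begin{proof}
The sheaf $G$ embeds in $\Oc^N$, so $\deg G\le0$. If equality holds, its nonzero Pl\"ucker coordinates vanish nowhere. Then $G$ is a constant subbundle of $\Oc^N$ outside codimension two. By Hartogs' theorem this constant subbundle lifts to $W$, contrary to the hypothesis.
\end{proof}

\section{The Universal Sheaf and Descent}\label{S3}

We prove Theorem~\ref{B} first, because it is needed to compare subsheaves on $M_n$ with subsheaves on $M_{n-1}$.

\begin{proof}[Proof of Theorem~\ref{B}]
We work on $\Mt_n$, where $\Ec_x$ is locally free away from $D_x$. On $\Phi_E\setminus\pi^{-1}(x)$ it is the constant bundle with fiber $E_x$. Since $\pi^{-1}(x)$ has codimension two, $\Gamma(\Ec_x)$ has degree zero.

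Let $F\subset\Gamma(\Ec_x)$ be a saturated subsheaf on $\Mt_n\setminus D_x$ of rank $k>0$, with $\deg F\ge0$. Put $\Gamma'=\bigwedge^k\Gamma$. For very general $E$, the Pl\"ucker section of $F$ restricts to a nonzero section of $(\det F)^{-1}\otimes\Gamma'(E_x)$ on $\Phi_E$. By Corollary~\ref{rigid}(1), $\det F$ is trivial on $\Phi_E$ and the section is a constant decomposable vector $\omega\in\Gamma'(E_x)$.

Take any flag $y\in\pi^{-1}(x)$, and restrict the local form \eqref{model} at $(y,x)$ to $\Mt_n\times\{x\}$. The functions $z_1,z_2$ cut out $\pi^{-1}(x)$ in $\Phi_E$. So there is a three-dimensional slice through $y$ with coordinates $z_1,z_2,s$ which meets $D$ inside $\Phi_E$. Lemma~\ref{weight} on this slice shows that $\omega$ has no component of positive weight in the frame adapted to $y$.

The sum of the weight spaces of weight at most zero depends only on the flag $y$. The intersection of these subspaces over all $y$ is a subrepresentation of $\Gamma'(E_x)$ with no positive weights, so $\mathrm{SL}(E_x)$ acts trivially on it. Thus $\omega$ is invariant, and it defines a subrepresentation of $\Gamma$ of dimension $k$. As $\Gamma$ is irreducible, $F$ has full rank.
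\end{proof}

Let $\Wt$ be a vector bundle on $\Mt_n$ and let $F\subset\Wt$ be saturated. Then $F|_D$ is a subsheaf of $\Wt|_D$. A filtration of $\Wt|_D$ induces one on $F|_D$. By generic flatness its graded pieces commute with restriction to a general $\Phi_E$, and their degrees there add up to $\deg F$. We call a bundle on $D$ \textit{homogeneous} if it is associated to a representation of the stabilizer of the flag $a\subset h$.

\begin{lemma}\label{descent}
Suppose $\Wt|_D$ is filtered by subbundles, that one quotient is the pullback of a bundle $W'$ on $U_{n-1}$, and that each other quotient $Q_i$ is a homogeneous bundle tensored with a bundle from $S$. Let $F\subset\Wt$ be saturated, and let $F_0$ be its graded piece in $W'$. Assume that on a very general $\Phi_E$ the saturation of $F_0$ is pulled back from $S$. Then $W'$ has a subsheaf $F'$ with
\[
\rk F'=\rk F_0\qquad\text{and}\qquad\deg F'\ge\deg F.
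\]
\end{lemma}

\begin{proof}
The assumption says that the saturation of $F_0$ on $D$ is the pullback of a subsheaf $\mathcal F$ of $W'$ on $U_{n-1}\times S$. Taking determinants of the graded pieces gives a nonzero map
\[
\det F|_D\longrightarrow\det\mathcal F\otimes\bigotimes_i\textstyle\bigwedge^{k_i}Q_i .
\]
Restrict it to $D_x$ for general $x$, and put $F'=\mathcal F|_{U_{n-1}\times\{x\}}$. Write $\det F|_{D_x}=\lambda'\otimes\ell^i\otimes a^j$. The direct image on $U_{n-1}$ of a homogeneous bundle on $D_x$ is a sum of bundles $\Gamma(\Ec_x)$. So we obtain a nonzero map $\lambda'\to\det F'\otimes\Gamma(\Ec_x)$ for some irreducible $\Gamma$. Theorem~\ref{B} gives $\deg\lambda'\le\deg F'$, and Lemma~\ref{twopoint} gives $\deg\lambda'=\deg F$.
\end{proof}

Descent leads to stability through the following count.

\begin{lemma}\label{count}
Let $\rho>0$ and $\nu<0$. For $n\ge n_1$ let $W_n$ be a vector bundle on $U_n$ of degree $\rho\nu$ and rank $N_n=N_{n_1}+(n-n_1)\rho$. Suppose there are constants $\epsilon>0$ and $c\ge0$ such that, for $n>n_1$, every nonzero saturated $F\subset W_n$ with $\deg F>\rho\nu$ satisfies:
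\begin{enumerate}
\item $\deg F\le-\epsilon$;
\item if $\rk F>c$, then there are $j\ge0$ and $F'\subset W_{n-1}$ with
\[
\rk F'=\rk F-j,\qquad\deg F'\ge\deg F,\qquad\deg F\le j\nu-\epsilon.
\]
\end{enumerate}
Then $W_n$ is stable for $n\gg0$.
\end{lemma}

\begin{proof}
Put $m=n-n_1$ and $c'=\max(c,N_{n_1})$. Let $F\subset W_n$ be saturated of rank $0<k<N_n$. If $\deg F\le\rho\nu$, then $\deg F<k\rho\nu/N_n$ because $\nu<0$.

Otherwise apply (2) repeatedly, saturating at each step, until the rank is at most $c$ or we reach $n_1$. Let $j$ be the largest drop in rank that occurs, with $j=0$ if no step is taken. The degree never decreases, so
\[
k\le mj+c'\qquad\text{and}\qquad\deg F\le j\nu-\epsilon.
\]
Since $N_n\ge m\rho$, we get $k\rho\nu/N_n\ge j\nu+c'\nu/m$. This exceeds $\deg F$ once $m>c'|\nu|/\epsilon$.
\end{proof}

\section{Stability of Tautological Sheaves}\label{S4}

We now prove Theorem~\ref{A}. Fix a stable bundle $V$ of rank $\rho$, and put
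\[
\nu=\mu(V)+\mu_0-\kappa/2,\qquad V'=V^\vee\otimes K.
\]

A general elementary modification lowers $h^0(E\otimes V)$ whenever it is positive. By semicontinuity, $H^0(E\otimes V)=0$ for general $E\in U_n$ when $n\gg0$. The same argument for $E^\vee\otimes V'$ gives $H^2(E\otimes V)=0$. Both conditions are open and pass to subsheaves of finite colength. In this section we add them to the definitions of $M_n$ and $U_n$, and likewise for $M_n'$ with $V'$. This changes neither degrees nor stability, since degrees are computed on a general $\Phi_E$. The proofs in the previous sections apply without change.

Now $\Wt=R^1p_*(\Ec\otimes V)$ is a vector bundle on $\Mt_n$. Its formation commutes with base change, and it extends $V^{[n]}|_{U_n}$.

\begin{lemma}\label{univ}
There is an exact sequence
\[
0\to V\otimes\ell\to\Wt|_D\to V^{[n-1]}\to0.
\]
On $\Phi_E$ its connecting map $H^1(S,E\otimes V)\to H^1(\Phi_E,V\otimes\ell)$ is an isomorphism. In particular $\deg V^{[n]}=\rho\nu$.
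\end{lemma}

\begin{proof}
On $D\times S$ the sheaf $\Ec$ is the kernel of the map from the universal bundle of $U_{n-1}$ to the line bundle $\ell$ on the graph of $D\to S$. Tensoring with $V$ and applying $Rp_*$ gives the sequence. On $\Phi_E$ its class is the evaluation map $R\Gamma(S,E\otimes V)\otimes\Oc\to V\otimes\ell$. The adjoint map $R\Gamma(S,E\otimes V)\to R\Gamma(\Phi_E,V\otimes\ell)$ is an isomorphism because $R\pi_*\ell=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $F\subset\Wt$ be nonzero and saturated. On a very general $\Phi_E$ it has graded pieces $F_1\subset V\otimes\ell$ and $F_0\subset H^1(E\otimes V)\otimes\Oc$. Put $j=\rk F_1$. By Corollary~\ref{rigid} we have $\deg F_0\le0$ and $\deg F_1\le j\nu$, and the second inequality is strict for $0<j<\rho$. If $j=0$ then $\deg F<0$ by Lemmas~\ref{nonsplit} and \ref{univ}. So with $\epsilon=1/(2r\rho)$ we have
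\begin{equation}\label{onestep}
\deg F\le j\nu-\epsilon\quad\text{if }j<\rho,\qquad\qquad\deg F\le\rho\nu\quad\text{if }j=\rho.
\end{equation}

\smallskip\noindent\textit{The case $\nu<0$.}
Suppose $\deg F>\rho\nu$. Then $j<\rho$, and $\deg F_0\ge\deg F>\rho\nu$. By Corollary~\ref{rigid}(2) the saturation of $F_0$ is pulled back from $S$. Lemma~\ref{descent} and \eqref{onestep} now verify the hypotheses of Lemma~\ref{count} with $c=0$.

\smallskip\noindent\textit{The case $\nu>0$.}
By Serre duality, the dual of $V^{[n]}$ on $U_n$ is the tautological bundle of $V'$ on $U_n'$. The invariant $\nu$ for $(V',\Lambda^{-1})$ is the negative of that for $(V,\Lambda)$. So this case follows from the previous one and Lemma~\ref{dual}.

\smallskip\noindent\textit{The case $\nu=0$.}
Here we compare two extensions across $D$. Put $\Wt'=R^1p_*(\Ec^\vee\otimes V')$. By Lemmas~\ref{dual} and \ref{univ}, this is a vector bundle on $\Mt_n$. On $\Phi_E$ it is an extension of a trivial bundle by $V'\otimes a^{-1}$, with bijective connecting map. Tensor the triangle
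\[
\Ec^\vee\to R\sHom(\Ec,\Oc)\to\sExt^1(\Ec,\Oc)[-1]
\]
with $V'$ and apply $Rp_*$. Relative duality gives an exact sequence
\[
0\to\Wt'\xrightarrow{\ \iota\ }\Wt^\vee\to\mathcal T\to0,
\]
where $\mathcal T$ is a vector bundle of rank $\rho$ on $D$. So the kernel and cokernel of $\iota|_D$ are bundles of rank $\rho$.

On a fiber of $\pi$ there are no nonzero maps $a^{-1}\to\Oc$, $a^{-1}\to\ell^{-1}$ or $\Oc\to\ell^{-1}$. Hence $\iota|_D$ kills $V'\otimes a^{-1}$, and its image annihilates $V\otimes\ell$. Comparing ranks, we find
\[
\ker(\iota|_D)=V'\otimes a^{-1},\qquad\operatorname{im}(\iota|_D)=(V\otimes\ell)^\perp.
\]

Suppose $F$ has intermediate rank and $\deg F\ge0$. By \eqref{onestep}, $F|_D$ generically contains $V\otimes\ell$. So the annihilator $F^\perp\subset\Wt^\vee$ maps to zero in $\mathcal T$, and it is a nonzero saturated subsheaf of $\Wt'$. Its restriction to $D$ injects into $\Wt^\vee|_D$, so it meets $V'\otimes a^{-1}$ trivially. Lemma~\ref{nonsplit} gives $\deg F^\perp<0$. But $\deg F^\perp=\deg F-\deg\Wt\ge0$, a contradiction.
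\end{proof}

\begin{remark}
For $n\gg0$, non-isomorphic bundles $V_1$ and $V_2$ have non-isomorphic tautological sheaves. Indeed, an isomorphism on $M_n$ would identify the subbundles $V_1\otimes\ell$ and $V_2\otimes\ell$ on $\Phi_E$, because these have no nonzero maps to a trivial bundle.
\end{remark}

\section{Stability of the Tangent Sheaf}\label{S5}

We prove Theorem~\ref{C} for every surface such that
\begin{equation}\label{neg}
\text{all nonzero subsheaves of $T_S$ have negative $H$-degree.}
\end{equation}
Surfaces of general type have this property. For them $\kappa>0$, so it is enough to consider a line bundle $L\subset T_S$. As $S$ is not uniruled, Miyaoka's generic semipositivity theorem \cite{Miyaoka} gives $L\cdot A\le0$ for every ample $A$. If $L\cdot H=0$, it follows that $L$ is numerically trivial. Then $K\otimes L\subset\Omega_S$ is big, whereas $\Omega_S$ contains no big line bundle by Bogomolov's theorem \cite{Bog}.

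Assume \eqref{neg}, and let $\Tt$ be the tangent bundle of $\Mt_n$. Its restriction to $D$ has the filtration
\begin{equation}\label{filt}
R\subset T_{D/S}\subset T_D\subset\Tt|_D,
\end{equation}
with quotients $R$, $T_{U_{n-1}}$, $T_S$ and $\Oc(D)|_D$. So $\deg\Tt=-r\kappa$, and the rank grows by $2r$ with $n$. Two extensions on $\Phi_E$ control the subsheaves of $\Tt$. Putting $\mathcal U=T_{D/S}/R_0$ and $\Ac=\Tt|_D/T_{D/S}$, they are
\begin{gather}
0\to\ell\otimes a^{-1}\to\mathcal U\to H^1(\sEnd_0E)\otimes\Oc\to0,\label{extU}\\
0\to T_S\to\Ac\to\Oc(D)\to0.\label{extA}
\end{gather}
We have $R\pi_*(\ell\otimes a^{-1})=\sEnd_0E$, where the isomorphism is induced by the action of $\sEnd_0E$ on the flag bundle. The connecting map of \eqref{extU} comes from the Kodaira--Spencer map of the family of flag bundles, so it is the identity of $H^1(\sEnd_0E)$.

\begin{lemma}\label{small}
For every $C>0$ there is a constant $c_1$ with the following property. For $n\gg0$ and very general $E$, any subsheaf $G\subset\mathcal U$ with $G\cap(\ell\otimes a^{-1})=0$ and $\deg G\ge-C$ has rank at most $c_1$.
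\end{lemma}

\begin{proof}
Regard $G$ as a subsheaf of the trivial bundle in \eqref{extU}, and let $k$ be its rank. By Corollary~\ref{rigid} its saturation is $\pi^*G_S$, where $G_S$ has degree at least $-C$. By the same corollary, the divisor of $\det G\to\det\pi^*G_S$ is $\pi^*Z$ with $Z\cdot H\le C$. Outside codimension two, $G$ contains $\pi^*G_S(-Z)$.

We first show that $G_S$ contains many constant vectors. Fix $b$ such that $bH$ is very ample and $bH^2>C$. Let $Y\in|bH|$ be general, of genus $g$. The dual of $G_S|_Y$ is globally generated, so $k-1$ general sections of it give an exact sequence
\[
0\to\det G_S|_Y\to G_S|_Y\to\Oc_Y^{k-1}\to0.
\]
Hence $h^0(G_S|_Y)\ge k-1-(bC+g)$. A section of $G_S|_Y$ is a constant vector $w\in H^1(\sEnd_0E)$. The wedge product of $w$ with the Pl\"ucker section of $G_S$ is a tuple of sections of $(\det G_S)^{-1}$ which vanish on $Y$. This line bundle has degree at most $C<Y\cdot H$, so the sections vanish identically. Thus $w$ is a section of $G_S$ on all of $S$.

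For such $w$, the map $\Oc(-Z)\to H^1(\sEnd_0E)\otimes\Oc$ lifts to $\mathcal U$ outside codimension two, and hence everywhere. So $w$ lies in the kernel of $H^1(\sEnd_0E)\to H^1(\sEnd_0E(Z))$. This kernel has dimension at most $c_0$ by Proposition~\ref{general}(3). Therefore $k\le c_0+1+bC+g$.
\end{proof}

\begin{lemma}\label{atiyah}
Fix $C>0$. For $n\gg0$ and very general $E$, a subsheaf $G\subset\Ac$ with $\deg G\ge-C$ either has rank three or lies in $T_S$.
\end{lemma}

\begin{proof}
We first identify \eqref{extA}. By Lemma~\ref{local},
\[
T_{M_n}|_B\big/T_{B/S}=(E'/\mm_xE')\otimes\ell^{-1}\otimes K^{-1}.
\]
The differential of the blowup identifies $\Ac$ with the preimage of $a\subset h$ in \eqref{fiber}, twisted by $\ell^{-1}\otimes K^{-1}$. This preimage is obtained from the jet sequence
\[
0\to E\otimes\Omega_S\to J^1E\to E\to0
\]
by pulling back along $a\to E$ and pushing out along $E\to\ell$. So the class of \eqref{extA} in
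\[
H^1(\Phi_E,\ell\otimes a^{-1}\otimes\Omega_S)=H^1(S,\sEnd_0E\otimes\Omega_S)
\]
is, up to sign, the traceless Atiyah class of $E$.

Suppose that $G$ has rank at most two and maps nontrivially to $\Oc(D)$. Both $G\cap T_S$ and the image of $G$ have degree at most zero, so both have degree at least $-C$. By Corollary~\ref{rigid}, the image is $\Oc(D-\pi^*Z)$ outside codimension two, where $Z\cdot H\le C$. Also $G\cap T_S\subset\pi^*L$ for a saturated line bundle $L\subset T_S$ whose degree is bounded below. (If $G\cap T_S=0$, take any fixed $L$.)

Push \eqref{extA} out along $T_S\to K^{-1}\otimes L^{-1}$. The sheaf $G$ splits the result over $\Oc(D-\pi^*Z)$. So the Atiyah class is killed by the nonzero map
\[
\theta:\Omega_S=T_S\otimes K\longrightarrow P:=L^{-1}(Z).
\]
Its image in $H^1(\sEnd_0E\otimes P)$ is the obstruction to lifting $\theta\in H^0(T_S\otimes P)$ to a section of $T_{\pp(E)}\otimes P$. Since $P\cdot H$ is bounded independently of $n$, such a lift contradicts Proposition~\ref{general}(2).
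\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We check the hypotheses of Lemma~\ref{count} with $\rho=2r$, $\nu=-\kappa/2$ and $\epsilon=1/(2r)$. Let $F\subset\Tt$ be nonzero and saturated, with $\deg F>-r\kappa$. On a very general $\Phi_E$ it has graded pieces
\[
F_1\subset R,\qquad F_0\subset H^1(\sEnd_0E)\otimes\Oc,\qquad F_2\subset\Ac.
\]
By Corollary~\ref{rigid} and \eqref{neg}, each has degree at most zero. So each has degree greater than $-r\kappa$, and the lemmas above apply with $C=r\kappa$.

A nonzero $F_1$ has negative degree by Corollary~\ref{rigid}(3). A nonzero $F_2$ has negative degree by Lemma~\ref{atiyah} and \eqref{neg}. If both vanish, then $\deg F<0$ by Lemma~\ref{nonsplit} applied to \eqref{extU}. This proves hypothesis (1).

Now suppose $\rk F>c_1+2r$. If $F_1$ were contained in $R_0$, the image of $F\cap T_{D/S}$ in $\mathcal U$ would be a copy of $F_0$ which meets $\ell\otimes a^{-1}$ trivially. Since $\rk F_0>c_1$, this contradicts Lemma~\ref{small}. So by Corollary~\ref{rigid}(3), $F_1$ has rank $2r-3$, and
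\[
\deg F\le-(r-1)\kappa+\deg F_2.
\]
If $F_2$ had rank three, this would give $\deg F\le-r\kappa$. So $F_2\subset T_S$ by Lemma~\ref{atiyah}. Let $i=\rk F_2$. According as $i=0$, $1$ or $2$, we have $\deg F_2=0$, $\deg F_2<0$ or $\deg F_2\le-\kappa$. In each case $\deg F_2<(1-i)\kappa/2$. With $j=2r-3+i$ we obtain
\[
\deg F<-(r-1)\kappa+(1-i)\kappa/2=j\nu,
\]
and hence $\deg F\le j\nu-\epsilon$.

Finally, the saturation of $F_0$ is pulled back from $S$ by Corollary~\ref{rigid}(2). Lemma~\ref{descent}, applied to \eqref{filt}, gives $F'\subset T_{U_{n-1}}$ of rank $\rk F-j$ with $\deg F'\ge\deg F$. This proves hypothesis (2).
\end{proof}

\section{From the Hecke Class to Ample Divisors}\label{S6}

It remains to compare $\gamma_n$ with the Donaldson divisor and then to perturb, as Stapleton does in rank one. For $u\in K(S)$ let $\lambda(u)=\det Rp_*(\Ec\otimes u)$. If $\chi(E\otimes u)=0$ this is an untwisted line bundle on $M_n$. The computation in Lemma~\ref{univ} gives
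\begin{equation}\label{detdeg}
\deg\lambda(u)=-c_1(u)\cdot H-\rk(u)(\mu_0-\kappa/2).
\end{equation}
In particular $\gamma_n\neq0$. Up to a nonzero rational multiple, $H_n$ is $\lambda(u_H)$, where $u_H\in K(S)_\qq$ has rank zero, first Chern class $H$, and $\chi(E\otimes u_H)=0$.

\begin{proof}[Proof of Corollary~\ref{D}]
Let $A$ be ample on $\Mb_n$. We claim that, as functionals on Weil divisor classes, $H_n^{d-1}$ is proportional to $\gamma_n$, and
\begin{equation}\label{perturb}
(H_n+tA)^{d-1}=\alpha_tH_n^{d-1}+\beta_tA^{d-1},
\end{equation}
where $\beta_t>0$ for $t>0$, and $(\alpha_t,\beta_t)\to(1,0)$ as $t\to0$. The constant of proportionality is then positive, because both classes are nonzero and nonnegative on effective divisors.

In case (1), $\Mb_n$ is an irreducible symplectic manifold. The map $\lambda$ identifies the numerical classes $u$ with $\chi(E\otimes u)=0$ with $\Pic(\Mb_n)$, and it takes the Mukai pairing to the Beauville--Bogomolov form $q$ \cite{Yosh}. The Mukai pairing of $u$ with $u_H$ is $c_1(u)\cdot H+\rk(u)\mu_0$. So by \eqref{detdeg}, $\gamma_n$ is proportional to $q(H_n,-)$. The Fujiki relation says that $\omega^{d-1}$ is a fixed positive multiple of $q(\omega)^{d/2-1}q(\omega,-)$ for every $\omega$. Both claims follow.

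In case (2) we use Li's theorem \cite{Li2}: for $n\gg0$, the rational Picard group of the moduli space of rank two stable bundles with fixed determinant is the part of $\Pic(S\times S)_\qq$ invariant under exchanging the factors. Under our hypothesis this has dimension one. That moduli space is locally factorial, since it is a local complete intersection which is smooth in codimension three. Hence $\Pic(U_n)_\qq\cong\qq$ on the coarse space. The divisor $D$ is contracted by the map to the Uhlenbeck space, so $H_n^{d-1}$ and $\gamma_n$ both vanish on $D$ and are proportional. The group $\mathrm{Cl}(\Mb_n)_\qq$ has dimension two, and $H_n^{d-1}$ and $A^{d-1}$ form a basis of its dual. This gives \eqref{perturb}, and intersecting with $D$ shows $\beta_t>0$.

Let $W$ be one of the sheaves in the theorems. By the first claim it is stable with respect to $H_n$. For a saturated $F\subset W$ of intermediate rank, the subsheaf $\sHom(W/F,F)$ of $\sEnd\,W$ has $H_n$-degree at most $-1$. Its $A$-degree is bounded above independently of $F$. By \eqref{perturb} its degree with respect to $H_n+tA$ is negative for all small $t>0$, uniformly in $F$.
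\end{proof}

\end{document}
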